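\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\symVF}{\mathsf{symVF}}
\newcommand{\symVBP}{\mathsf{symVBP}}
\newcommand{\symVP}{\mathsf{symVP}}
\DeclareMathOperator{\Sym}{\mathbf{Sym}}
\DeclareMathOperator{\Stab}{\mathbf{Stab}}

\title{Separating Symmetric Algebraic Complexity Classes\\ via a Single Monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
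\maketitle

\begin{abstract}
It is a long-standing open question whether algebraic formulas, skew circuits,
and general circuits differ in power. For circuits that respect the row and
column permutations of a matrix of variables, Dwivedi, Pago, and Seppelt (2026)
answered it by showing that
\[
  \symVF \subsetneq \symVBP \subsetneq \symVP .
\]
Their proof, like its subsequent refinement, first characterises each class by
homomorphism polynomials and then appeals to the theory of homomorphism
indistinguishability.

We give a short proof that needs neither step. The first inclusion comes from
Newton's identities. For the two separations, we make one substitution involving
cube roots of unity and follow one monomial from the output of the circuit
towards its inputs. The proof works over every field of characteristic zero,
assumes no bound on degree or total size, and gives lower bounds of
$n^{\Omega(\log n)}$ on orbit size.
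\end{abstract}

\section{Introduction}

Algebraic complexity theory, as initiated by Valiant \cite{Val79}, compares ways
of computing polynomials by additions and multiplications. Formulas, skew
circuits, and general circuits of polynomial size give rise to the classes
$\mathsf{VF} \subseteq \mathsf{VBP} \subseteq \mathsf{VP}$, and neither inclusion
is known to be strict. Much more can be proved when a circuit has to share the
symmetries of its polynomial. Dawar and Wilsenach \cite{DW20} showed that the
permanent then requires exponential size.

Fix a field $\K$ of characteristic zero. The group
$\Gamma = \Sym_n \times \Sym_n$ acts on the variables
$\calX_n = \{x_{ij} \mid i,j \in [n]\}$ by permuting rows and columns. A circuit
is \emph{symmetric} if this action extends to its gates, and its \emph{orbit
size} is the size of a largest orbit of gates. Section~\ref{sec:prelim} gives the
details.

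\begin{definition}[\cite{DwPS26}]
A family of $\Gamma$-invariant polynomials $p_n \in \K[\calX_n]$ belongs to
$\symVF$, $\symVBP$, or $\symVP$ if it is computed by symmetric formulas, skew
circuits, or circuits, respectively, of orbit size $n^{O(1)}$.\footnote{In
\cite{DDPS26}, the middle class is renamed $\mathsf{symVS}$ and shown to equal a
class defined by symmetric branching programs.}
\end{definition}

Neither the degree nor the number of gates is restricted. The subject of this
paper is the main result of Dwivedi, Pago, and Seppelt.

\begin{mainthm}[{\cite[Theorem~A]{DwPS26}}]\label{thm:main}
$\symVF \subsetneq \symVBP \subsetneq \symVP$.
\end{mainthm}

The original proof concerns \emph{homomorphism polynomials}. For a bipartite
graph $T$ with sides $A$ and $B$, these are given by
\[
  \hom_{T,n} = \sum_{\eta \colon V(T) \to [n]} \;
  \prod_{\substack{uv \in E(T) \\ u \in A,\ v \in B}} x_{\eta(u)\eta(v)} .
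\]
It has two stages. First, the three classes are identified with the linear
combinations of homomorphism polynomials of bounded treedepth, pathwidth, and
treewidth. This stage rests on a support theorem and on the calculus of labelled
graphs of Dawar, Pago, and Seppelt \cite{DaPS26}. Second, these spaces are told
apart by means of Cai--F\"urer--Immerman graphs \cite{CFI92}, duality theorems for
width parameters such as \cite{ST93}, and oddomorphisms \cite{Rob22}. Recently,
Dawar, Dwivedi, Pago, and Seppelt \cite{DDPS26} sharpened both stages, made the
second more direct, and reached orbit size $n^{\Omega(\log n)}$. Their route still
passes through a characterisation and homomorphism indistinguishability.

We work with the circuits directly. The only result that we import, beyond
elementary linear algebra and group actions, is Newton's identities. We start with
the inclusion $\symVF \subseteq \symVBP$. It does need a proof, because the usual
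simulation multiplies the children of a gate in some order and so destroys the
symmetry.

\begin{mainthm}[Simulation]\label{thm:simulation}
If a polynomial in $\K[\calX_n]$ has a symmetric formula of orbit size $s$, then
it has a symmetric skew circuit of orbit size at most $sn^4$.
\end{mainthm}

As in \cite{DwPS26}, the separating polynomials come from paths and binary trees.
For $d \in \{1,2\}$ and $\ell \geq 1$, let $T_{d,\ell}$ be the tree in which the
root has one child, every vertex at depth $1, \dots, \ell-1$ has $d$ children, and
the vertices at depth $\ell$ have none. Its side $A$ consists of the vertices of
even depth. Thus $T_{1,\ell}$ is a path with $\ell$ edges, and $T_{2,\ell}$ is a
binary tree with $2^\ell$ vertices.

\begin{mainthm}[Lower bounds]\label{thm:lower}
Let $n,k,\ell$ be positive integers and $m = \lfloor n/3 \rfloor$.
\begin{enumerate}
\item If $8^k < \ell < m$, then every symmetric formula for
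  $\hom_{T_{1,\ell},n}$ has orbit size at least $\binom{m}{k}$.
\item If $6k \leq \ell \leq \log_2 m$, then every symmetric skew circuit for
  $\hom_{T_{2,\ell},n}$ has orbit size at least $\binom{m}{k}$.
\end{enumerate}
\end{mainthm}

Several of our ingredients have precedents. Following a monomial through a
circuit is the standard method for \emph{monotone} lower bounds. The closest
instances are due to Komarath, Pandey, and Rahul \cite{KPR23}, for homomorphism
polynomials, and to Hrube\v{s} and Yehudayoff \cite{HY16}, for binary trees. Our
substitution can be viewed as a Fourier transform of the Cai--F\"urer--Immerman
gadget modulo~$3$, and Curticapean \cite{Cur24} used such gadgets to filter
homomorphism counts. The sets $S(g)$ below play the role of the supports of
\cite{AD17,DW20}, and their growth along a formula corresponds to the support
depth of \cite{DwPS26}. We bound them by weights of dual vectors, a device that
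appears in work of Rossman \cite{Ros18} and of He and Rossman \cite{HR23}.
Symmetric products are already expanded into sums in \cite{DaPS26}. Finally,
Lemma~\ref{lem:tree} is the three-branch argument of Parsons \cite{Par78}. Our
contribution is to combine these ideas into a proof that bypasses both stages
described above.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Circuits and formulas.}
A \emph{circuit} is a finite directed acyclic graph, possibly with parallel wires,
that has a unique output gate. Its input gates carry distinct labels from
$\calX_n \cup \K$, and its internal gates are sums or products of their children.
Children are always counted with multiplicity. We write $p_g$ for the polynomial
computed at a gate $g$. A circuit is \emph{skew} if each product gate has at most
one internal child. It is a \emph{formula} if each internal gate other than the
output has exactly one parent.

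\paragraph{Symmetry and orbit size.}
A circuit is \emph{symmetric} if each $\pi \in \Gamma$ extends from the input
gates to an automorphism that preserves wires and operations. It is \emph{rigid}
if these extensions are unique. By induction from the inputs, this is the case
whenever no two internal gates have the same operation and the same children.

In \cite{DwPS26}, orbit size is defined for rigid circuits, and other circuits are
made rigid before they are measured. Accordingly, \emph{symmetric} includes rigid
from now on. Making a formula rigid may create parallel wires, so we allow them in
formulas. This can only strengthen Theorems~\ref{thm:simulation}
and~\ref{thm:lower}.

The group $\Gamma$ acts on the gates of a symmetric circuit, it fixes the output
gate, and $p_{\pi g} = \pi p_g$. Write $\Stab(g)$ for the stabiliser of $g$. If
the orbit size is $s$, then every $\Stab(g)$-invariant polynomial has a
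$\Gamma$-orbit of size at most $s$. In a formula, parents are unique, and so
\begin{equation}\label{eq:nested}
  \Stab(h) \leq \Stab(g) \qquad \text{for every internal child $h$ of $g$.}
\end{equation}

\paragraph{Power sums.}
By Newton's identities \cite[Section~I.2]{Mac95}, the product $z_1 \cdots z_N$ is
a polynomial with rational coefficients in the power sums
$z_1^j + \dots + z_N^j$, $j \geq 1$. As $\Stab(g)$ permutes the children of $g$,
we obtain the following for sum and product gates alike.

\begin{fact}\label{fact:newton}
For every internal gate $g$ of a symmetric circuit, $p_g$ lies in the
$\K$-algebra generated by the $\Stab(g)$-invariant polynomials
\[
  \sigma_{g,j} = \sum_{h \text{ child of } g} p_h^{\,j}, \qquad j \geq 1 .
\]
\end{fact}

\section{Main contributions}

\subsection{Simulation and lower bounds}

Theorem~\ref{thm:simulation} is proved in Section~\ref{sec:simulation}. The
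obstacle is that the children of a product gate have no invariant order.
Fact~\ref{fact:newton} removes it: the power sums are individually invariant, so
they may be multiplied one after another.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. We assign to each
vertex $v$ of the tree a $3$-cycle $\tau_v$ of rows or columns. If orbits are
small, then each gate is moved by only a few of the $\tau_v$. After our
substitution, the variables are the edges of the tree, so a squarefree monomial is
a set of edges. At a gate fixed by $\tau_v$, every such monomial contains either
all or none of the edges at $v$. This holds whatever cancellations occur
elsewhere. The circuit must therefore assemble the whole tree from pieces with
small boundaries. A formula cannot do so for a long path, and a skew circuit
cannot do so for a deep binary tree.

\subsection{Separation of the symmetric classes}

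To deduce Theorem~\ref{thm:main}, we only need the usual upper bound for trees.

\begin{lemma}\label{lem:upper}
The polynomial $\hom_{T_{d,\ell},n}$ has a symmetric circuit of orbit size at most
$n^2$, which is skew if $d = 1$.
\end{lemma}

\begin{proof}
We define $q_{t,u}$ for $0 \leq t \leq \ell$, where $u$ is a row if $t$ is even
and a column if $t$ is odd. Let
\[
  q_{\ell,u} = 1, \qquad
  q_{t,u} = \sum_{w} x_{\{u,w\}} \cdot q_{t+1,w}^{\,d} \quad (t < \ell),
\]
where $x_{\{u,w\}}$ is the variable at which $u$ and $w$ cross. Then
$\hom_{T_{d,\ell},n} = \sum_u q_{0,u}$. Besides the output, take a sum gate for
each $(t,u)$ and a product gate for each $(t,u,w)$, with $t < \ell$. No two of
these gates have the same children, and $\Gamma$ acts on them through $u$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inclusion follows from Theorem~\ref{thm:simulation}, and the second
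holds by definition. For $n \geq 6$ and $m = \lfloor n/3 \rfloor$, let
\[
  f_n = \hom_{T_{1,m-1},\,n}
  \qquad \text{and} \qquad
  f'_n = \hom_{T_{2,\lfloor \log_2 m \rfloor},\,n},
\]
and let $f_n = f'_n = 0$ for smaller $n$. By Lemma~\ref{lem:upper},
$(f_n) \in \symVBP$ and $(f'_n) \in \symVP$. For large $n$, both parts of
Theorem~\ref{thm:lower} apply with $k = \lfloor \frac16 \log_2 m \rfloor$. Since
$\binom{m}{k} \geq (m/k)^k = n^{\Omega(\log n)}$, we conclude that
$(f_n) \notin \symVF$ and $(f'_n) \notin \symVBP$.
\end{proof}

\section{Outlook}

\paragraph{Other patterns.}
We neither use nor reprove the characterisations of
\cite{DaPS26,DwPS26,DDPS26}, which give information about every polynomial in the
three classes. Our substitution is tailored to patterns of maximum degree three
with $O(n)$ vertices. Can it be extended to give equally short lower bounds for
arbitrary patterns?

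\paragraph{Positive characteristic.}
The proof of Theorem~\ref{thm:simulation} divides by integers twice, in Newton's
identities and when averaging over $\Gamma$. Does $\symVF \subseteq \symVBP$ hold
over finite fields?

\section{Simulating symmetric formulas by skew circuits}\label{sec:simulation}

Fix a symmetric formula of orbit size $s$. Call a polynomial \emph{small} if its
$\Gamma$-orbit has at most $sn^2$ elements. Let $\calP_0 = \K$, and let
$\calP_{t+1}$ be the set of small polynomials in the linear span of
\[
  \{ zq \mid z \in \calX_n \cup \{1\},\ q \in \calP_t \}.
\]
These sets are closed under $\Gamma$ and form an increasing chain. Let $\calP$ be
their union. A small polynomial belongs to $\calP$ as soon as it is a linear
combination of members of $\calP$, or a variable times a member of $\calP$.

\begin{lemma}\label{lem:symmetrise}
Every $\Gamma$-invariant $f \in \calP$ has a symmetric skew circuit of orbit size
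at most $sn^4$.
\end{lemma}

\begin{proof}
For each $t$ and $p \in \calP_{t+1} \setminus \calP_t$, choose a finite expansion
$p = \sum c_p(z,q)\, zq$ over $z \in \calX_n \cup \{1\}$ and $q \in \calP_t$.
Applying $\pi^{-1}$ to the expansion of $\pi p$ shows that the coefficients
$c_{\pi p}(\pi z, \pi q)$ also give an expansion of $p$. After averaging these
over $\pi \in \Gamma$, we may assume that
\begin{equation}\label{eq:equivariant}
  c_{\pi p}(\pi z, \pi q) = c_p(z,q) \qquad \text{for all } \pi \in \Gamma .
\end{equation}

For $p \in \K$, let $[p]$ be the input gate labelled $p$. For any other
$p \in \calP$, let $[p]$ be a sum gate with one incoming wire for each non-zero
coefficient $c = c_p(z,q)$. This wire comes from a product gate with children $c$,
$z$, and $[q]$. Product gates with the same children are identified. Keep only the
finitely many gates from which $[f]$ can be reached.

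The result is a skew circuit for $f$. Distinct sum gates compute distinct
polynomials, so no two gates have the same operation and children. By
\eqref{eq:equivariant}, the map $[p] \mapsto [\pi p]$ induces an automorphism
extending $\pi$. Orbits of sum gates have size at most $sn^2$, and orbits of
product gates have size at most $n^2 \cdot sn^2$.
\end{proof}

\begin{lemma}\label{lem:multiply}
Let $g$ be an internal gate of the formula. If $q \in \calP$ is
$\Stab(g)$-invariant, then $q p_g \in \calP$.
\end{lemma}

\begin{proof}
We use induction from the inputs. Let $M$ be the set of $\Stab(g)$-invariant
polynomials $a$ such that $qa \in \calP$ for every $\Stab(g)$-invariant
$q \in \calP$. All $\Stab(g)$-invariant polynomials are small, so $M$ is a
$\K$-vector space containing $1$. It is also closed under products, since we can
multiply $q$ by one factor at a time. By Fact~\ref{fact:newton}, it suffices to
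show that each $\sigma_{g,j}$ lies in $M$.

Let $q \in \calP$ be $\Stab(g)$-invariant. Since $q\sigma_{g,j}$ is small, it is
enough to show that $q p_h^{\,j} \in \calP$ for each child $h$ of $g$. If $h$ is
internal, then $q, qp_h, qp_h^2, \dots$ are $\Stab(h)$-invariant by
\eqref{eq:nested}, and we apply the induction hypothesis $j$ times. If $h$ is an
input gate, then $p_h$ is a constant or a variable. In this case
$q, qp_h, qp_h^2, \dots$ have orbits of size at most $s \cdot n^2$, and so they
enter $\calP$ one after another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
If the formula is a single input gate, then it is already skew. Otherwise, apply
Lemma~\ref{lem:multiply} to the output gate with $q = 1$, and then apply
Lemma~\ref{lem:symmetrise}.
\end{proof}

\section{Lower bounds for symmetric formulas and skew circuits}\label{sec:lower}

Throughout this section, $m = \lfloor n/3 \rfloor$.

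\subsection{Few 3-cycles move a gate}

The following lemma takes the place of the support theorem. For constant $k$ and
large $n$, it could also be read off from the description of subgroups of small
index in \cite[Theorem~5.2B]{DM96}.

\begin{lemma}\label{lem:cycles}
Let $\Sym_n$ act on a set $\Omega$ with $|\Omega| < \binom{m}{k}$, and let
$\tau_1, \dots, \tau_m$ be disjoint $3$-cycles. Then each $g \in \Omega$ is moved
by fewer than $3k/2$ of the $\tau_i$.
\end{lemma}

\begin{proof}
Identify the group $U = \langle \tau_1, \dots, \tau_m \rangle$ with $\F_3^m$. The
stabiliser $U_g$ of $g$ in $U$ is a subspace. Its orthogonal complement
$U_g^\perp$ has $|U|/|U_g| = |Ug|$ elements and depends only on the orbit $Ug$.
Hence $W = \bigcup_{g \in \Omega} U_g^\perp$ has at most $|\Omega|$ elements.

Every signed permutation $\rho$ of the coordinates of $U$ is conjugation by some
$\pi \in \Sym_n$. Then $U_{\pi g} = \rho U_g$, and so
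$U_{\pi g}^\perp = \rho U_g^\perp$. Thus $W$ is closed under signed permutations.
If $W$ contained a vector with exactly $w \geq k$ non-zero entries, then it would
contain all such vectors, and
\[
  |\Omega| \geq 2^w \binom{m}{w} \geq \binom{w}{k}\binom{m}{w}
  = \binom{m}{k}\binom{m-k}{w-k} \geq \binom{m}{k}.
\]
So every vector in $W$ has fewer than $k$ non-zero entries.

If $\tau_i$ moves $g$, then the $i$-th unit vector lies outside
$U_g = (U_g^\perp)^\perp$. The $i$-th coordinate is then a non-zero linear form on
$U_g^\perp$, and so it is non-zero on two thirds of this space. If $t$ of the
cycles move $g$, then averaging over $U_g^\perp$ gives $2t/3 < k$.
\end{proof}

\subsection{A substitution with cube roots of unity}

Let $T$ be a tree with sides $A$ and $B$, maximum degree at most three, and
between $2$ and $m$ vertices. The \emph{boundary} $\partial E$ of
$E \subseteq E(T)$ is the set of vertices that meet both an edge in $E$ and an
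edge outside $E$.

Name $3|A|$ of the rows by the pairs in $A \times \F_3$, and $3|B|$ of the columns
by the pairs in $B \times \F_3$. For $v \in V(T)$, let $\tau_v \in \Gamma$ be the
$3$-cycle $(v,a) \mapsto (v,a+1)$. For a gate $g$ of a symmetric circuit, let
\[
  S(g) = \{ v \in V(T) \mid \tau_v g \neq g \}.
\]
Apply Lemma~\ref{lem:cycles} to the $\Gamma$-orbit of $g$, once for the rows and
once for the columns. This shows:
\begin{equation}\label{eq:support}
  \text{if the orbit size is less than $\tbinom{m}{k}$, then $|S(g)| < 3k$ for
  every gate $g$.}
\end{equation}

At each vertex $v$, give the incident edges $e$ weights $c(v,e) \in \F_3$. Use
the weights $(0)$, $(1,-1)$, or $(1,1,1)$, according as $v$ has degree $1$, $2$,
or $3$. The purpose of this choice is that
\begin{equation}\label{eq:weights}
  \sum_{e \in E,\ e \ni v} c(v,e) = 0 \iff v \notin \partial E
  \qquad \text{for all } E \subseteq E(T).
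\end{equation}
Let $\omega$ be a primitive cube root of unity in an extension of $\K$, and take a
new variable $y_e$ for each edge $e$. Let $\varphi$ be the substitution
\[
  \varphi\bigl(x_{(u,a),(v,b)}\bigr) = \omega^{a\,c(u,e) + b\,c(v,e)}\, y_e
  \qquad \text{for } e = uv \in E(T),\ u \in A,\ v \in B,
\]
which sends all other variables to $0$. We say that $E \subseteq E(T)$
\emph{occurs} in $p \in \K[\calX_n]$ if the monomial $y^E = \prod_{e \in E} y_e$
has a non-zero coefficient in $\varphi(p)$.

\begin{lemma}\label{lem:occurs}
The following hold.
\begin{enumerate}
\item A set that occurs in a linear combination occurs in one of its terms. A set
  that occurs in $p_1 \cdots p_r$ is a disjoint union $E_1 \uplus \dots \uplus E_r$
  in which each $E_i$ occurs in $p_i$.
\item If $E$ occurs in a $\Stab(g)$-invariant polynomial, then
  $\partial E \subseteq S(g)$.
\item The set $E(T)$ occurs in $\hom_{T,n}$.
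\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because $\varphi$ is an algebra homomorphism and $y^E$
is squarefree.

For the second, note that $\varphi(\tau_v p)$ arises from $\varphi(p)$ by
replacing $y_e$ with $\omega^{c(v,e)} y_e$ for each edge $e$ at $v$. If
$v \in \partial E$, then by \eqref{eq:weights} this multiplies the coefficient of
$y^E$ by $\omega$ or $\omega^2$. If also $v \notin S(g)$ and $p$ is
$\Stab(g)$-invariant, then $\tau_v p = p$, so this coefficient is zero.

For the third, consider a map $\eta$ whose term in $\hom_{T,n}$ is sent to a
non-zero multiple of $y^{E(T)}$. It has the form $\eta(v) = (\alpha(v), a_v)$,
where $\alpha \colon T \to T$ is a homomorphism that permutes the edges. Then
$\alpha$ is surjective on vertices, so it is an automorphism. By
\eqref{eq:weights}, the coefficient contributed by $\eta$ is
\[
  \prod_{v \in V(T)} \omega^{a_v \sum_{e \ni \alpha(v)} c(\alpha(v),e)} = 1 .
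\]
The map $v \mapsto (v,0)$ is one such $\eta$. Hence the coefficient of $y^{E(T)}$
is a positive integer, which is non-zero in $\K$.
\end{proof}

\subsection{Symmetric formulas}

\begin{lemma}\label{lem:formula}
Suppose that $|S(g)| \leq K$ for all gates $g$ of a symmetric formula. Let $g$ be
an internal gate, and let $E$ occur in a power of $p_g$. Then every path
$P \subseteq E$ with no inner vertex in $S(g)$ has at most $2^{K - |S(g)|}$ edges.
\end{lemma}

\begin{proof}
We use induction from the inputs, and we may assume that $P$ has an edge. By
Fact~\ref{fact:newton} and Lemma~\ref{lem:occurs}, $E$ is a disjoint union of
parts, each of which occurs in some $\sigma_{g,j}$ and hence has its boundary in
$S(g)$. If two consecutive edges of $P$ lay in different parts, then their common
vertex would be in $S(g)$. So $P$ lies in a single part $E'$. This part occurs in
$p_h^{\,j}$ for some child $h$ of $g$ and some $j \geq 1$.

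If $h$ is an input gate, then $|E'| \leq 1$ and we are done. Otherwise,
$S(g) \subseteq S(h)$ by \eqref{eq:nested}. Let $\delta = |S(h)| - |S(g)|$. The
vertices of $S(h)$ cut $P$ into at most $\delta + 1 \leq 2^\delta$ subpaths. By
induction, each of them has at most $2^{K - |S(h)|}$ edges. In total, $P$ has at
most $2^{K - |S(g)|}$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Let $T = T_{1,\ell}$, and suppose that a symmetric formula of orbit size less than
$\binom{m}{k}$ computes $\hom_{T,n}$. Its output gate $g$ is internal, satisfies
$S(g) = \emptyset$, and $E(T)$ occurs in $p_g$ by Lemma~\ref{lem:occurs}. By
\eqref{eq:support}, we can apply Lemma~\ref{lem:formula} with $K = 3k$ and
$P = E = E(T)$. This gives $\ell \leq 8^k$, a contradiction.
\end{proof}

\subsection{Symmetric skew circuits}

\begin{lemma}\label{lem:skew}
Suppose that $|S(g)| \leq K$ for all gates $g$ of a symmetric skew circuit. If $E$
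occurs in some $p_g$, then $E$ can be ordered so that every initial segment has at
most $K$ boundary vertices.
\end{lemma}

\begin{proof}
We use induction from the inputs. By Lemma~\ref{lem:occurs},
$\partial E \subseteq S(g)$. If $g$ is an input gate, then $|E| \leq 1$, so this
suffices. If $g$ is a sum gate, then $E$ occurs at one of its children.

Let $g$ be a product gate. Then $E = E' \uplus D$, where $E'$ occurs at the
internal child, or is empty if there is no such child, and $D$ is contributed by
the input children. So for each $e \in D$ there is an input child $x$ such that
$\varphi(x)$ is a non-zero multiple of $y_e$. Suppose that an endpoint $v$ of $e$
is not in $S(g)$. Then $\tau_v x \neq x$ is another such child, so $y_e^2$ divides
$\varphi(p_g)$. This is impossible, as $E$ occurs in $p_g$. Hence all endpoints of
edges in $D$ lie in $S(g)$.

Order $E'$ by induction, and append the edges of $D$ in any order. Each new
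initial segment differs from $E$ only in edges of $D$. So each of its boundary
vertices lies in $\partial E$ or meets an edge of $D$, and in either case it
belongs to $S(g)$.
\end{proof}

\begin{lemma}\label{lem:tree}
For $\ell \geq 2$, every ordering of the edges of $T_{2,\ell}$ has an initial
segment with at least $\lfloor \ell/2 \rfloor$ boundary vertices.
\end{lemma}

\begin{proof}
For $\ell \leq 3$, take the first edge alone. Let $\ell \geq 4$. Each of the four
edges from depth $2$ to depth $3$ forms, with the edges below it, a copy of
$T_{2,\ell-2}$. Let $R_1, R_2, R_3$ be the edge sets of three of these copies. By
induction, for each $i$ there is an initial segment $E_i$ of the given ordering
such that at least $\lfloor \ell/2 \rfloor - 1 \geq 1$ vertices meet both
$R_i \cap E_i$ and $R_i \setminus E_i$. Renumber so that
$E_1 \subseteq E_2 \subseteq E_3$.

Then $E_2$ contains an edge of $R_1$ and misses an edge of $R_3$. The edges
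outside $R_2$ form a tree. So some vertex $v$ meets two edges outside $R_2$,
exactly one of which is in $E_2$. Thus $v \in \partial E_2$. As $v$ has degree at
most three, it meets at most one edge of $R_2$. It therefore differs from the
$\lfloor \ell/2 \rfloor - 1$ vertices of $\partial E_2$ already found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
Let $T = T_{2,\ell}$, and suppose that a symmetric skew circuit of orbit size less
than $\binom{m}{k}$ computes $\hom_{T,n}$. By \eqref{eq:support} and
Lemmas~\ref{lem:occurs} and~\ref{lem:skew}, $E(T)$ has an ordering in which every
initial segment has fewer than $3k$ boundary vertices. Since $\ell \geq 6k$, this
contradicts Lemma~\ref{lem:tree}.
\end{proof}

\end{document}
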